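# The sharp acoustic wake for the three-dimensional relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For small, exponentially localized perturbations of a relativistic Maxwellian, Li and Zhong bounded the nonlinear wave behind the sound front $|x|=ct$ by $t^{-1}(ct-|x|)^{-2}$. For the classical equation, Lin, Wang and Wu obtained $t^{-3/2}(ct-|x|)^{-2}$. Under the hypotheses of Li and Zhong, we prove the bound $t^{-1}(ct-|x|)^{-7/2}$ for $ct-|x|\ge\sqrt t$. We also compute the asymptotic profile of this wake and show that it is generically nonzero, so the bound is optimal.

## 1. Introduction

Let $v_0=\sqrt{1+|v|^2}$, $\tilde v=v/v_0$ and $M=e^{-v_0}$. Consider the relativistic Boltzmann equation on $\mathbb R^3_x\times\mathbb R^3_v$ with constant ("hard ball") cross section, as in [LZ]. Writing the density as $M+\sqrt M f$ gives
$$\partial_tf+\tilde v\cdot\nabla_xf=Lf+\Gamma(f,f),\qquad f(0)=f_0. \tag{1}$$
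We take the bilinear map $\Gamma$ to be symmetric, and write $U(t)$ for the linearized solution operator.

Let $\mathcal H=L^2_v$, with the bilinear pairing $(g,h)=\int gh\,dv$. Fix $\beta>3/2$, and let $\mathcal V=L^\infty_\beta\subset\mathcal H$ be $L^\infty_v$ with weight $(1+v_0)^\beta$. We write $|\cdot|$ for the norms of $\mathcal V$ and of $\mathcal L(\mathcal H,\mathcal V)$. Pointwise statements hold almost everywhere. Our only assumption on the data is
$$|f_0(x)|\le\varepsilon e^{-|x|/D_0}. \tag{2}$$

Let $P_0$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v_1,v_2,v_3,v_0\}\sqrt M$, and let $P_1=1-P_0$. Let $\chi_i$ be $v_i\sqrt M$ normalized in $\mathcal H$, and put $\chi=(\chi_1,\chi_2,\chi_3)$. The sound speed is $c=\|P_0(\tilde v_1\chi_1)\|_{\mathcal H}<1$. Set
$$r=|x|,\qquad \omega=x/r,\qquad u=ct-r,\qquad \tau=\sqrt{1+t},$$
$$\Psi=(\tau+r)^{-3}1_{u\ge0}+\tau^{-4}e^{-u^2/D\tau^2}+e^{-(t+r)/D}. \tag{3}$$

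### Known results

The function $\Psi$ describes the diffusion, Riesz and Huygens waves of the linear problem. For the classical equation this structure is due to Liu and Yu [LY]. For (1), with $\beta=2$ and $\varepsilon$ small, Li and Zhong [LZ, Theorem 1.2] proved a bound equivalent to
$$|f|\lesssim\varepsilon\Psi+\varepsilon\,\tau^{-2}(\tau+u)^{-2}1_{u\ge0}. \tag{4}$$

To my knowledge, the best estimate of this type is due to Lin, Wang and Wu [LWW1, Theorem 1], for classical hard spheres; see [LWW2] for hard potentials. They bound the nonlinear waves by
$$\varepsilon^2\big[\tau^{-1}(\tau+r)^{-3}+\tau^{-3}(\tau+|u|)^{-2}\big]1_{r\le(c+\delta)t}. \tag{5}$$
This gains $\tau^{-1}$ in the time rates over (4) and over the Navier–Stokes results [LN, DY].

### New results

**Theorem 1.** Given $\beta>3/2$ and $D_0>0$, there are $\varepsilon_0,C,D>0$ with the following property. If (2) holds with $\varepsilon\le\varepsilon_0$, then (1) has a unique bounded global mild solution. Moreover $|Uf_0|\le C\varepsilon\Psi$, and
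$$|f-Uf_0|\le C\varepsilon^2\Big[\big((\tau+r)^{-4}+\tau^{-2}(\tau+u)^{-7/2}\big)1_{u\ge0}+\tau^{-5}e^{-u^2/D\tau^2}+e^{-(t+r)/D}\Big]. \tag{6}$$

The new assertion is (6). It improves (4), and it is sharper than (5) in three respects:

- The first algebraic term gains the factor $\tau/(\tau+r)$.
- The second algebraic term gains the factor $\tau(\tau+u)^{-3/2}$.
- There is no algebraic tail ahead of the front.

To state the asymptotics, let $e_p=c^{-1}P_0(\tilde v_1\chi_1)$. Let $e_0$ be a unit vector in $\operatorname{span}\{1,v_0\}\sqrt M$ orthogonal to $e_p$; this is the entropy mode. The sound modes are $e(\omega)=(e_p+\omega\cdot\chi)/\sqrt2$.

Up to $O(|\xi|^3)$, the small eigenvalues of $L-i\tilde v\cdot\xi$ are $-cA_0|\xi|^2$, $c(\pm i|\xi|-A_1|\xi|^2)$ and $-cA_2|\xi|^2$ (double), with $A_0,A_1,A_2>0$. Define
$$\mathbf m=P_0\!\int f_0\,dx,\qquad \mathbf j=(\mathbf m,\chi)\in\mathbb R^3,$$
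$$\phi(\xi)=e^{-A_0|\xi|^2}(\mathbf m,e_0)e_0+e^{-A_2|\xi|^2}\Big(\mathbf j-\frac{(\mathbf j\cdot\xi)\xi}{|\xi|^2}\Big)\cdot\chi,$$
$$q_\omega(g)=c^{-1}\big(P_1(\tilde v\cdot\omega\,e(\omega)),\,g^2/\sqrt M\big)\qquad(g\in\ker L),$$
and
$$\Lambda(\omega)=\frac{15}{16\pi}\bigg[\int_{\mathbb R^3}q_\omega(\phi(\xi))\frac{d\xi}{(2\pi)^3}+\int_{S^2}\frac{\sqrt{1-\omega\cdot\theta}\;(\mathbf m,e(\theta))^2\,q_\omega(e(\theta))}{2\pi(8\pi A_1)^{3/2}}\,d\theta\bigg]. \tag{7}$$

**Theorem 2.** In the setting of Theorem 1 there is $C_0$ such that, as $t\to\infty$, uniformly in the region $\min(r,u)\ge C_0\sqrt{t\log t}$,
$$f-Uf_0=\frac{\Lambda(\omega)e(\omega)+o(1)}{r\,u^{7/2}}+O(r^{-4}), \tag{8}$$
$$Uf_0=\frac{\big(3(\mathbf j\cdot\omega)\omega-\mathbf j\big)\cdot\chi+o(1)}{4\pi r^3}. \tag{9}$$
If $\mathbf m$ is a nonzero multiple of $e_0$, then $\Lambda$ is a negative constant. In particular, for each $\omega$, $\Lambda(\omega)$ is a nonzero quadratic form in $\mathbf m$.

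Where $\Lambda(\omega)\neq0$, the wake is therefore the leading term of $f-Uf_0$ for $u=o(t^{6/7})$. It is the leading term of $f$ itself for $u=o(t^{4/7})$.

Suppose that $\mathbf j\ne0$ and that $\Lambda$ has no zero on $S^2$. This holds for a nonempty open set of $\mathbf m$. The leading terms of (8) and (9) cannot cancel, because only the first has an $e_p$ component. Hence, for large $t$ and throughout the region of Theorem 2,
$$|f(t,x)|\asymp r^{-3}+t^{-1}u^{-7/2},$$
with constants depending on the data. So the bound on $f$ given by Theorem 1 is optimal there. I do not prove lower bounds for the terms of (6) other than the wake.

**Method.** The proofs of (4) and (5) convolve nonnegative majorants, which loses the cancellation in the Huygens kernel. We show that, up to an exponentially small error, $f$ is regular under the scaling field $S=t\partial_t+x\cdot\nabla_x$, although $f_0$ need not be continuous. We write the fluid kernel of $UP_1$ as a sum of third derivatives. We then trade these derivatives for Lorentz fields on the kernel and for $S$ on the source.

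The use of these fields comes from Klainerman [K]. The wake is a kinetic analogue of Lighthill's quadrupole radiation [Li].

## 2. Conventions and quoted results

From now on we replace $t$ by $ct$ and divide $\tilde v,L,\Gamma$ by $c$, keeping their names. Then $u=t-r$ and $|\tilde v|<1/c$, and the factor $c^{-1}$ disappears from $q_\omega$. We redefine $\tau=\sqrt t$, which is used only for $t\ge1$. We put $\rho=\min(r,u)$ and $u_-=\max(-u,0)$.

Space-time points are $X=(t,x)$, $Y=(s,y)$ and $Z=X-Y=(\sigma,z)$. Without an argument, $r,u,\rho,\tau$ refer to $X$. We write $*$ for space-time convolution, $*_x$ for spatial convolution, $\partial=(\partial_t,\nabla_x)$, and $\hat g=\int e^{-ix\cdot\xi}g\,dx$.

Fix a smooth $\varphi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\bar\varphi=1-\varphi$. Until they are fixed in Section 4, $\kappa>0$ may decrease and $D$ may increase from line to line.

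We use the following known facts.

**(F1) Collision estimates** [LZ, Section 1 and Lemmas 3.7, 3.8, 4.9]. The operator $L=K-\nu$ is bounded, self-adjoint and nonpositive on $\mathcal H$, with a spectral gap. The function $\nu(v)$ is bounded above and below by positive constants. The kernel of $K$ is $O(v_0^{-1}|v-v'|^{-1}e^{-|v-v'|/4})$, so $K:\mathcal H\to L^\infty_0$ and $K:L^\infty_b\to L^\infty_{b+1}$ are bounded. The map $\Gamma:\mathcal V\times\mathcal V\to\mathcal V$ is bounded, and $P_0\Gamma=0$.

**(F2) Spectrum** ([ZZ]; [LZ, Lemmas 2.1–2.5 and Section 3.1]). Let $B=L-i\tilde v\cdot\xi$ and let $r_0$ be small. For $|\xi|\le r_0$, let $\Pi(\xi)$ be the spectral projection of the five small eigenvalues. Then, uniformly in $\xi\in\mathbb R^3$,
$$\|e^{tB}(1-1_{|\xi|\le r_0}\Pi)\|_{\mathcal H\to\mathcal H}\lesssim e^{-\kappa t}.$$
For $|\xi|\le r_0$,
$$e^{tB}\Pi=e^{t\lambda_+}\Pi_++e^{t\lambda_-}\Pi_-+e^{t\lambda_0}\Pi_0+e^{t\lambda_2}(\Pi-\Pi_+-\Pi_--\Pi_0),$$
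where $\Pi_kg=(g,\psi_k)\psi_k$ and:

- $\lambda_\pm=\lambda_1\pm i(|\xi|+\vartheta)$, and $\lambda_0,\lambda_1,\lambda_2,\vartheta/|\xi|^3$ are analytic functions of $|\xi|^2$;
- $\lambda_k=-A_k|\xi|^2+O(|\xi|^4)$ for $k=0,1,2$;
- $\psi_0$ is analytic in $\xi$, with $\psi_0(0)=e_0$;
- $\psi_\pm=\psi'\pm\psi''/|\xi|$ with $\psi',\psi''$ analytic in $\xi$, and $\psi_\pm=e(\mp\xi/|\xi|)+O(|\xi|)$.

**(F3) Mixture lemma** [LZ, Lemma 3.10]. Let $J_0(t)g=e^{-\nu t}g(x-\tilde vt,v)$ and $J_{k+1}(t)=\int_0^tJ_0(t-s)KJ_k(s)\,ds$. Then
$$\|\hat J_{12}(t,\xi)\|_{\mathcal H\to\mathcal H}\lesssim e^{-\kappa t}(1+|\xi|)^{-4}.$$

## 3. The Green's function in divergence form

Let $\gamma=4/c$, and define
$$\mathcal C_0=\{t\ge1,\ r\le\gamma t\},\qquad\mathcal C=\{t\ge1,\ r\le8\gamma t\}.$$
On $\mathcal C$ put
$$\Theta_k=(\tau+r)^{-1-k}1_{u\ge0}+\tau^{-2-k}e^{-u^2/Dt}.$$
All such majorants are extended by zero outside $\mathcal C$. On $\mathcal C$, for any given $D'$ and for $D$ large,
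$$t^{-1}\Theta_k\lesssim\Theta_{k+1}\le\tau^{-1}\Theta_k,\qquad \tau^{-1-k}e^{-r^2/D't}+e^{-t/D'}\lesssim\Theta_k. \tag{10}$$

A *potential* is a smooth function $H:\mathbb R^4\to\mathcal L(\mathcal H,\mathcal V)$, supported in $\mathcal C_0$, such that $|\partial^\alpha\mathcal ZH|\lesssim\Theta_{|\alpha|}$. This is required for every $\alpha$ and every product $\mathcal Z$ of $S$ and the rotations $x_i\partial_j-x_j\partial_i$.

A *remainder* is a family $R(t)$, $t\geq0$, of translation-invariant operators such that
$$|R(t)g(x)|\lesssim e^{-\kappa t}\sup_{|y-x|\le\gamma t}|g(y)|.$$

**Proposition 3.** There are potentials $H_\alpha$ and remainders $R_2,R_3$ such that
$$U(t)=G_2(t)*_x+R_2(t),\qquad U(t)P_1=G_3(t)*_x+R_3(t),\qquad G_k=\sum_{|\alpha|=k}\partial^\alpha H_\alpha. \tag{11}$$
The operator $P_1U$ has a decomposition of the same type as $UP_1$. There are constant operators $a_\alpha$ such that, for $\rho\ge\tau$ and every $\alpha'$,
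$$\Big|\partial^{\alpha'}\Big(H_\alpha-\frac{a_\alpha}{4\pi r}\Big)\Big|\lesssim\tau r^{-2-|\alpha'|}+r^{-1}e^{-\rho^2/Dt}. \tag{12}$$
They satisfy
$$\sum_{|\alpha|=2}(\partial^\alpha r^{-1})\,a_\alpha g=\sum_{i,j=1}^3(\partial_i\partial_jr^{-1})(g,\chi_j)\chi_i\qquad(r>0), \tag{13}$$
$$\sum_{|\alpha|=3}(1,-\omega)^\alpha a_\alpha g=-2\big(L^{-1}P_1(\tilde v\cdot\omega\,e(\omega)),g\big)\,e(\omega). \tag{14}$$

In particular, the Riesz wave in $UP_1$ is $O((\tau+r)^{-4})$. The bound in [LZ, Theorem 1.1] is $\tau^{-1}(\tau+r)^{-3}$.

*Proof.* **Step 1: the symbol.** Put $T_1=i|\xi|(\Pi_+-\Pi_-)$ and $T_2=|\xi|^2(\Pi_++\Pi_-)$. By (F2), the operators $\Pi,\Pi_0,T_1,T_2$ are holomorphic near $0\in\mathbb C^3$ and vanish there to orders $0,0,1,2$. Each satisfies $T=\Pi T\Pi$, and $\Pi(0)=P_0$. So multiplication by $P_1$ on either side raises these orders by one.

They are also holomorphic with values in $\mathcal L(\mathcal H,\mathcal V)$. Indeed, $\mathsf D=(\lambda+\nu+i\tilde v\cdot\xi)^{-1}$ is holomorphic near $(\lambda,\xi)=0$. Iterating the resolvent identity gives $\Pi=\frac1{2\pi i}\oint(\mathsf DK)^p(\lambda-B)^{-1}d\lambda$ for every $p$, and (F1) applies.

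Let $N=1_{r\le t}/(4\pi r)$, so that $n:=\hat N=(1-\cos t|\xi|)/|\xi|^2$. Define
$$g_0=e^{t\lambda_0},\quad g_1=e^{t\lambda_1}\cos t\vartheta,\quad g_2=e^{t\lambda_2},\quad g_3=e^{t\lambda_1}\frac{\sin t\vartheta}{|\xi|},\quad g_4=\frac{g_1-g_2}{t|\xi|^2}.$$
These functions extend holomorphically in $\xi$. The addition formulas and the identity $n_{tt}+|\xi|^2n=1$ give
$$\begin{aligned}e^{tB}\Pi={}&(n_{tt}+|\xi|^2n)\big(g_0\Pi_0+g_2(\Pi-\Pi_0)\big)\\&+(g_1n_t+g_3n_{tt})T_1+(tg_4-g_1n-g_3n_t)T_2.\end{aligned} \tag{15}$$

Let $\mathcal G$ consist of the finite sums of terms $g_iT(\xi)$, with $i\le3$ and $T$ holomorphic. Direct differentiation gives $\partial_t\mathcal G\subset|\xi|^2\mathcal G$. In (15), factor out monomials in $\xi$ and repeatedly use
$$(\partial_t^jn)\mathsf a=\partial_t\big((\partial_t^{j-1}n)\mathsf a\big)-(\partial_t^{j-1}n)\partial_t\mathsf a.$$
We obtain
$$e^{tB}\Pi=\sum_{|\alpha|=2}(\partial_t,i\xi)^\alpha\big(n\,\mathsf a_\alpha+t\,\mathsf b_\alpha\big), \tag{16}$$
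where $\mathsf a_\alpha\in\mathcal G$ and $\mathsf b_\alpha$ is $g_4$ times a holomorphic operator. With a factor $P_1$ on either side, the same holds with $|\alpha|=3$.

At $\xi=0$ we have $g_0=g_1=g_2=1$ and $g_3=0$. Hence $a_\alpha:=\mathsf a_\alpha(t,0)$ is independent of $t$. The terms containing $\partial_t\mathsf a$ carry a surplus power of $\xi$ and do not contribute to $a_\alpha$. Put
$$\mathcal P(\lambda,\xi)=(\lambda^2+|\xi|^2)\Pi+\lambda T_1-T_2.$$
Then $\sum_{|\alpha|=k}a_\alpha(\lambda,i\xi)^\alpha$ is the quadratic Taylor part of $\mathcal P$ for $k=2$, and the cubic Taylor part of $\mathcal PP_1$ for $k=3$.

Modulo multiples of $|\xi|^2$, the quadratic part of $\mathcal P(0,\xi)g$ is $-(g,\xi\cdot\chi)\,\xi\cdot\chi$. Since $1/r$ is harmonic, this gives (13).

For (14), take $\xi=-k\omega$ with $k\downarrow0$. Then $\mathcal P(ik,\xi)=-2k^2\Pi_+$. The eigenvalue equation gives
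$$P_1\psi_+=-ikL^{-1}P_1(\tilde v\cdot\omega\,e(\omega))+O(k^2).$$
Dividing $\mathcal PP_1$ by $(ik)^3$ and letting $k\to0$ gives (14).

**Step 2: Gaussian kernels.** Call $W(t,x)$, $t\ge1$, *Gaussian* if, for all $k$ and $\alpha$,
$$|\partial_t^k\partial_x^\alpha W|\lesssim t^{-k}\tau^{-3-|\alpha|}e^{-r^2/Dt}. \tag{17}$$
Let $\mathsf a$ be any of the symbols $\mathsf a_\alpha,\mathsf b_\alpha$. For small complex $\xi$,
$$|(t\partial_t)^k\mathsf a|\lesssim\exp\big(-\kappa t|\operatorname{Re}\xi|^2+Ct|\operatorname{Im}\xi|^2\big).$$
For $g_3$ and $g_4$ this uses $e^a-e^b=(a-b)\int_0^1e^{b+s(a-b)}ds$.

Let $\varphi_0=\varphi(4|\xi|/r_0)$ and $\tilde W=\mathcal F^{-1}(\varphi_0\mathsf a)$. Deform the contour by
$$\xi\mapsto\xi+ih\varphi(16|\xi|/r_0)\omega,\qquad h=\delta\min(r/t,1),$$
with $\delta$ small. The integrand is $O(e^{-hr/2-\kappa t|\xi|^2})$ for $|\xi|\le r_0/16$, and $O(e^{-t/D})$ elsewhere. So $\tilde W$ satisfies (17) up to an error $O(e^{-t/D})$, which is absorbed when $r\lesssim t$. The same argument, applied to fourth $\xi$-derivatives of $\varphi_0\mathsf a$, gives $|\partial_t^k\tilde W|\lesssim r^{-4}e^{-t/D}$ for $r\ge t$.

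Hence $W=\varphi(r/2\gamma t)\tilde W$ is Gaussian, and $\int W\,dx-\mathsf a(t,0)$ is exponentially small together with its time derivatives. On $\mathcal C_0$ we have $W=\tilde W$ and $N*_xW=N*_x\tilde W$. Let $W_\alpha,W'_\alpha$ correspond to $\mathsf a_\alpha,\mathsf b_\alpha$, and set
$$H_\alpha=\bar\varphi(t)\,\varphi(2r/\gamma t)\,\big(N*_xW_\alpha+tW'_\alpha\big).$$

**Step 3: bounds on the potentials.** By (10) and (17), the term $tW'_\alpha$ satisfies the bounds for a potential, and it is absorbed by the right side of (12).

For Gaussian $W$, putting the derivatives on $W$ gives
$$|\partial_x^\alpha(N*_xW)|\lesssim(\tau+r)^{-1}\tau^{-|\alpha|}e^{-u_-^2/Dt}.$$
This is $O(\Theta_{|\alpha|})$ when $\rho\le\tau$.

When $\rho\ge\tau$, split $N(t,z)$ with the cutoff $\varphi(4|z-x|/\rho)$, with $x$ frozen. In the near part, put the derivatives on the cut-off $N$ and use $\partial^\alpha N(z)=\partial^\alpha N(x)+O(|z-x|r^{-2-|\alpha|})$. All other terms have $|z-x|\ge\rho/4$. Therefore
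$$\Big|\partial_x^\alpha(N*_xW)-\partial_x^\alpha\frac1{4\pi r}\int W\,dx\Big|\lesssim\tau r^{-2-|\alpha|}+r^{-1}\tau^{-|\alpha|}e^{-\rho^2/Dt}. \tag{18}$$
Considering $\rho=r$ and $\rho=u$ separately, we again get $|\partial_x^\alpha(N*_xW)|\lesssim\Theta_{|\alpha|}$.

Rotations commute with $N*_x$. Since $SN=-N$, we have $S(N*_xW)=N*_x(S+2)W$. These fields preserve the Gaussian class. Time derivatives are handled by $\partial_t=t^{-1}(S-x\cdot\nabla_x)$ and (10). Thus $H_\alpha$ is a potential.

In the same way (18) implies (12), because $\int(S+2)W\,dx=(t\partial_t-1)\int W\,dx$ and $Sr^{-1}=-r^{-1}$.

**Step 4: the remainder.** By (F1) and (F3), for large $p$ we have $|\hat J_p(t,\xi)|\lesssim e^{-\kappa t}(1+|\xi|)^{-4}$ in $\mathcal L(\mathcal H,\mathcal V)$. Duhamel's formula gives
$$e^{tB}-\varphi_0e^{tB}\Pi-\sum_{k\le p}\hat J_k=-\varphi_0\sum_{k\le p}\hat J_k\Pi+\int_0^t\hat J_p(t-s)Ke^{sB}(1-\varphi_0\Pi)\,ds.$$
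By (F2), the right side is $O(e^{-\kappa t})$ in $L^1_\xi$.

The difference $\mathcal F^{-1}(\varphi_0e^{tB}\Pi)-G_2$ is bounded for $t\le2$. For $t>2$ it vanishes on $r<\gamma t/2$, and it is exponentially small on $\gamma t/2\le r\le\gamma t$ by Step 3.

So $U-\sum_{k\le p}J_k-G_2*_x$ has a continuous kernel which is $O(e^{-\kappa t})$ on $r\le\gamma t$. This kernel vanishes for $r>\gamma t$, because $U$, $J_k$ and $G_2*_x$ all propagate with speed at most $\gamma$. Each $J_k$ is a remainder, hence so is $R_2$. The argument with a factor $P_1$ is identical. ∎

## 4. Existence and scaling regularity

On $\mathcal C$ let
$$\Phi=(\tau+r)^{-3}+t^{-1}(\tau+|u|)^{-2},\qquad \mathfrak h=t^{-5/2}e^{-u^2/Dt}.$$
Direct integration gives
$$\begin{gathered}\int\Phi^2dy\lesssim s^{-3/2},\qquad\int\Phi^2ds\lesssim(1+|y|)^{-7/2},\\ \int\mathfrak h\,dz\lesssim1,\qquad\int\mathfrak h\,d\sigma\lesssim(1+|z|)^{-2}.\end{gathered} \tag{19}$$
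For $a\ge1$, integrating in $s$ and splitting at $|y|=r/2$ gives
$$\int(a+|x-y|)^{-4}\Phi(Y)^2dY\lesssim(a+r)^{-4}+a^{-1}(a+r)^{-7/2}. \tag{20}$$
For $p>1$ and $0<a<t/2$, splitting at $s=t/2$ gives
$$\int_a^{t-a}(t-s)^{-1}s^{-p}ds\lesssim t^{-1}a^{1-p}+t^{-p}\log(t/a)\lesssim t^{-1}a^{1-p}. \tag{21}$$

The next lemma has the strength of the interaction estimates in [LWW1]. We include a short proof.

**Lemma 4.** For every $D$, we have $\Theta_3*\Phi^2\lesssim\tau^{-1}\Phi$.

*Proof.* Consider first the kernel $(\sqrt\sigma+|z|)^{-4}$. For $s\le t/2$, use (20) with $a=\tau$. For $s\ge t/2$, use
$$\int_{t/2}^t\Phi^2ds\lesssim t(\tau+|y|)^{-6}+t^{-7/2}\lesssim\tau^{-1}(\tau+|y|)^{-3}\qquad(|y|\le8\gamma t)$$
and convolve with $(1+|z|)^{-4}$. Both contributions are $O(\tau^{-1}(\tau+r)^{-3})$.

For the kernel $\mathfrak h$, write $\Phi(Y)^2\lesssim F_1+F_2$, where $F_1=(\sqrt s+|y|)^{-6}$ and $F_2=s^{-2}(\sqrt s+|u(Y)|)^{-4}$. By (19), the part $s\ge t/2$ of $\mathfrak h*F_1$ is at most a constant times
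$$\int|x-y|^{-2}(\tau+|y|)^{-6}dy\lesssim\tau^{-3}(\tau+r)^{-2}\lesssim\tau^{-1}(\tau+r)^{-3}.$$

The remaining contributions are $O(t^{-5/2})$, by (19) and $F_2\le s^{-4}$. This suffices if $r\le\tau$ or $|u|\le\tau$. Otherwise fix $\delta$ small in terms of $\gamma$ and divide them as follows.

1. If $s\le\delta|u|$, then $|u(Z)|\ge|u|/2$ and $\sigma\ge t/2$. The contribution is $O(t^{-5/2}e^{-u^2/4Dt})$.
2. For $F_1$ on $\delta|u|\le s\le t/2$, use $F_1\lesssim(|u|^{1/2}+|y|)^{-6}$ and $\int_{t/2}^t\mathfrak h\,d\sigma\lesssim t^{-2}$. The contribution is $O(t^{-2}|u|^{-3/2})$.
3. For $F_2$ on $\sigma\le\delta|u|$, we have $F_2\lesssim t^{-2}u^{-4}$. The contribution is $O(t^{-2}|u|^{-3})$.
4. For $F_2$ on $s,\sigma\ge\delta|u|$, use the inequality $(k_1*_xk_2)(x)\le\frac{2\pi}r\prod_{i=1}^2\int_0^\infty k_i(a)a\,da$ for nonnegative radial functions, which follows from bipolar coordinates. By (21), the contribution is at most $Cr^{-1}\int\sigma^{-1}s^{-5/2}ds\lesssim r^{-1}t^{-1}|u|^{-3/2}$.

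All of these are $O(t^{-3/2}u^{-2})$, except possibly the last when $r\le t/2$. In that case it is $O(r^{-1}t^{-5/2})=O(\tau^{-1}r^{-3})$. ∎

Fix $\kappa$ as in Proposition 3, and fix $\eta>0$ with $2\eta\le1/D_0$ and $\eta(1+\gamma)\le\kappa/2$. Put
$$\zeta=\bar\varphi(t)\varphi(r/4\gamma t),\qquad |g|_*=\sum_{j+|\alpha|\le3}\tau^{|\alpha|}|\partial^\alpha S^jg|.$$
Sources vanish for $t<0$, and $R*F=\int_0^\infty R(\sigma)F(t-\sigma)\,d\sigma$.

**Lemma 5.** If $|F|\le e^{-\eta(t+r)}$, then $|R_3*F|\lesssim e^{-\eta(t+r)}$, and $|G_3*F|_*\lesssim\Theta_3$ on $\mathcal C$. If $|F|\le e^{-2\eta(t+r)}$, then also $|(1-\zeta)(G_3*F)|\lesssim e^{-\eta(t+r)}$.

For $k=2,3$, the same three bounds hold for $\varepsilon^{-1}R_kf_0$ and $\varepsilon^{-1}G_k*_xf_0$, with $\Theta_k$ in place of $\Theta_3$.

*Proof.* The remainder bounds follow from the choice of $\eta$.

Let $|Y|=s+|y|$. For $X\in\mathcal C$ and $s\ge0$ we claim, with a larger $D$ on the right, that
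$$\Theta_k(Z)e^{-\eta|Y|/2}\lesssim\Theta_k(X). \tag{22}$$
For $|Y|\ge t/4$ this follows from (10). Otherwise $\sigma\asymp t$ and $(\tau+|z|)^{-1}\lesssim(1+|Y|)(\tau+r)^{-1}$. If $|Y|\le|u|/2$, then $u(Z)$ and $u$ have the same sign and comparable size. If $|Y|>|u|/2$, then $e^{-\eta|Y|/4}\le e^{-u^2/Dt}$, since $|u|\lesssim t$. In both cases (22) follows.

On functions of $Z=X-Y$ we have $S_X=S_Z+Y\cdot\partial_Z$. Hence
$$|\partial_X^\alpha S_X^jG_k(X-Y)|\lesssim(1+|Y|)^j\Theta_{k+|\alpha|}(Z).$$
Together with (22) and (10), this gives the bounds on $|\cdot|_*$.

Finally, only $|y|\ge r-\gamma t$ contributes to the convolution. For a source with decay rate $2\eta$, the convolution is therefore $O(e^{-\frac32\eta(r-\gamma t)})$. On the support of $1-\zeta$ we have $t\le2$ or $r\ge4\gamma t$, and there this is $O(e^{-\eta(t+r)})$. ∎

Only finitely many derivatives of the potentials are used below. Fix $D\ge\gamma^2/\kappa$ large enough for their bounds and for Lemma 5. Put $E=\exp(-u_-^2/2Dt)$. Since $u_-$ is subadditive and $(a+b)^2/(s+\sigma)\le a^2/s+b^2/\sigma$, we have
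$$E(Y)E(Z)\le E(Y+Z).$$

**Lemma 6.** Let $F\in C^3(\mathbb R^4;\mathcal V)$ be supported in $\mathcal C$, with $|F|_*\le\Phi^2E$. Then $G_3*F$ and $R_3*F$ are $C^3$ and supported in $\mathcal C$, and
$$|G_3*F|_*\lesssim\tau^{-1}\Phi E,\qquad |R_3*F|_*\lesssim\Phi^2E.$$

*Proof.* Regularity and support follow from translation invariance and the propagation speed. Lemma 4, with $2D$ in place of $D$, gives $\Theta_3*(\Phi^2E)\lesssim\tau^{-1}\Phi E$.

Distribute the scaling derivatives by $S(G*F)=SG*F+G*SF+4G*F$. Then split the source with $\varphi(3s/t)$, with $t$ frozen. Put $\partial^\alpha$ on the kernel in the part $s\le2t/3$, and on the source in the part $s\ge t/3$. Each derivative gains $\tau^{-1}$, which proves the first bound.

At a fixed $X$, the operator $\partial^\alpha S^j$ is a linear combination of the constant-coefficient operators $\partial^\alpha(X\cdot\partial)^i$, $i\le j$. These commute with $R_3*$. Write $X=Y+Z$ with $|z|\le\gamma\sigma$. Then
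$$\tau^{|\alpha|}|\partial^\alpha(X\cdot\partial)^iF(Y)|\lesssim(1+\sigma)^3|F|_*(Y)\lesssim(1+\sigma)^9e^{\gamma^2\sigma/2D}\,\Phi(X)^2E(X).$$
This is integrable against $e^{-\kappa\sigma}d\sigma$. ∎

**Construction of the solution.** Let $\mathbb S$ be the Banach space of $C^3$ functions supported in $\mathcal C$, with norm $\sup_{\mathcal C}|g|_*/(\Phi E)$. Let $\mathbb E$ be the space with norm $\sup e^{\eta(t+r)}|h|$. Give $\mathbb S+\mathbb E$ the usual infimum norm.

Since $\Theta_2\lesssim\Phi E$, Lemma 5 shows that $Uf_0$ has norm $O(\varepsilon)$ in $\mathbb S+\mathbb E$. The Duhamel map
$$(f_1,f_2)\mapsto\int_0^tU(t-s)\Gamma(f_1,f_2)\,ds=(G_3+R_3)*\Gamma(f_1,f_2)$$
is bounded on this space:

- On $\mathbb S\times\mathbb S$, use the Leibniz rule and Lemma 6.
- On $\mathbb S\times\mathbb E$, use Lemma 5. The source is supported in $\mathcal C$, and so is its convolution with $G_3$.
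- On $\mathbb E\times\mathbb E$, split the $G_3$ term with $\zeta$ and use Lemma 5.

For small $\varepsilon$, the contraction principle gives a solution
$$f=g+h,\qquad |g|_*\lesssim\varepsilon\Phi E,\qquad|h|\lesssim\varepsilon e^{-\eta(t+r)}.$$
It is unique among bounded mild solutions by Gronwall's inequality. Put $F=\Gamma(g,g)$, so that $|F|_*\lesssim\varepsilon^2\Phi^2E$. Lemmas 5 and 6 give $|Uf_0|\lesssim\varepsilon\Psi$ and
$$f-Uf_0=G_3*F+\varepsilon^2\,O\big(\Phi^2E+\Theta_3+e^{-\eta(t+r)}\big). \tag{23}$$

## 5. The sharp convolution estimate

Write $\langle Y,Z\rangle=s\sigma-y\cdot z$. For fixed $X$, put $m=\langle Y,X-Y\rangle$. From now on $\delta=1/50$.

**Proposition 7.** Let $H$ be a potential, let $|\alpha|=3$, and let $F$ be as in Lemma 6. Suppose that $\rho\ge\tau$ and $t\ge256$. Then, for some $D'$,
$$\partial^\alpha H*F(X)=I+O\big(r^{-4}+t^{-1}u^{-4}+t^{-5/2}e^{-\rho^2/D't}\big),\qquad|I|\lesssim t^{-1}\rho^{-7/2}, \tag{24}$$
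where
$$I=\int(\partial^\alpha H^\sharp)(Z)\,\bar\varphi\Big(\frac m{\delta t\rho}\Big)F(Y)\,dY,\qquad H^\sharp(Z)=\bar\varphi\Big(\frac{|z|}{\sqrt r}\Big)\bar\varphi\Big(\frac{4|z|}\sigma\Big)H(Z).$$

*Proof.* The point $X$ is frozen in all cutoffs.

**Step 1: the interior of the kernel.** The piece $\varphi(|z|/\sqrt r)H$ is $O(|z|^{-1})$. On its support $|y|\ge r/2$, so $s\gtrsim r$. Put all three derivatives on $F$ and integrate in $s$ using (19). The contribution is at most
$$Cr^{-3/2}r^{-7/2}\int_{|z|\le2\sqrt r}|z|^{-1}dz\lesssim r^{-4}.$$

The piece $\bar\varphi(|z|/\sqrt r)\varphi(4|z|/\sigma)H$ is supported in $\sqrt r\le|z|\le\sigma/2$. There the Gaussian term of $\Theta_k(Z)$ is exponentially small in $\sigma$. So the third derivatives of this piece are $O((\sqrt r+|z|)^{-4})$. By (20) with $a=\sqrt r$, it also contributes $O(r^{-4})$.

The remaining piece is $H^\sharp$. It is a potential uniformly in $r$, and $|\partial^\alpha H^\sharp|\lesssim(\sqrt r+|z|)^{-4}+\mathfrak h(Z)$.

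**Step 2: the region $m\le2\delta t\rho$.** The term $(\sqrt r+|z|)^{-4}$ again contributes $O(r^{-4})$.

Where $|u(Z)|\ge\delta\rho$, we have $\mathfrak h(Z)\lesssim t^{-5/2}e^{-\rho^2/D't}$, because $\rho^2\ge t\geq\sigma$. Since $\Phi^2$ is integrable, this gives the last error term in (24).

Suppose now that $|u(Z)|\le\delta\rho$. Then $\langle Z,Z\rangle\le2\delta t\rho$, and so
$$\langle Y,Y\rangle=\langle X,X\rangle-2m-\langle Z,Z\rangle\ge tu-6\delta t\rho\ge tu/2.$$
Thus $u(Y)\ge u/4$. For all $Y$ and $Z$ we have
$$m\ge s\sigma-|y||z|=\sigma\,u(Y)+|y|\,u(Z). \tag{25}$$
It follows that $\sigma u/4\le3\delta t\rho\le6\delta ru$. Hence $\sigma\le24\delta r$ and $|z|\le25\delta r=r/2$.

Therefore $|y|\ge r/2$ and $s\ge t/2$, and $\Phi(Y)^2\lesssim r^{-6}+t^{-2}u^{-4}$. Since $\int_{\sigma\le r}\mathfrak h\,dZ\lesssim r$, this part is $O(r^{-5}+t^{-1}u^{-4})$. This proves the first half of (24).

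**Step 3: integration by parts in $I$.** For $0\le k,l\le3$, let $(Y^l)=(s,y)$ and $(Z_k)=(\sigma,-z)$. Let $\Omega_{kl}=Z_k\partial_l-Z_l\partial_k$ be the Lorentz fields in $Z$. The boosts can be written as
$$\sigma\partial_i+z_i\partial_\sigma=\frac{z_i}\sigma S_Z-\sum_j\frac{z_j}\sigma(z_i\partial_j-z_j\partial_i)+\frac{\sigma+|z|}\sigma\,u(Z)\,\partial_i.$$
On the support of $H^\sharp$ we have $|z|\asymp\sigma$. So every product $\Omega^J$ of at most three Lorentz fields satisfies
$$|\Omega^JH^\sharp(Z)|\lesssim\sum_{k\le3}|u(Z)|^k\Theta_k(Z)\lesssim\sigma^{-1}E(Z). \tag{26}$$

For the rest of the proof, $S=Y\cdot\partial_Y$. For a function $\psi$ of $Z=X-Y$,
$$m\,(\partial_k\psi)(Z)=\sum_lY^l(\Omega_{lk}\psi)(Z)-Z_k\,S[\psi(X-Y)].$$
The transpose of $-S$ is $S+4$, and each commutator $[\Omega_{kl},\partial_i]$ is a constant vector field. Put $\bar Y^l=\rho Y^l/m$ and $\bar Z_k=\rho Z_k/m$. Three integrations by parts express $I$ as a finite linear combination of terms
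$$\rho^{-3}\int(\Omega^JH^\sharp)(Z)\;\mathcal T_3\mathcal T_2\mathcal T_1\Big[\bar\varphi\Big(\frac m{\delta t\rho}\Big)F\Big]dY,\qquad|J|\le3. \tag{27}$$
Each $\mathcal T_i$ is either multiplication by some $\bar Y^l$ or an operator $(S+4)\circ\bar Z_k$. Exactly one term, the *principal term*, has all three $\mathcal T_i$ of the second kind. It has coefficient $1$ and $J=\emptyset$, and its indices $k$ are those of $\partial^\alpha$.

Let $w=\langle Y,Y\rangle/m$. Then
$$Sm=(1-w)m,\qquad Sw=w+w^2,\qquad S\bar Y^l=w\bar Y^l,\qquad S\bar Z_k=(w-1)\bar Z_k\mp\bar Y^k,$$
with the minus sign for $k=0$. Consider the polynomials in the components of $\bar Y$, $\bar Z$ and $w\bar Z$, with coefficients that are smooth functions of $m/(\delta t\rho)$ vanishing below $1$ and constant above $2$. By the identities above, this class is preserved by $(S+4)\circ\bar Z_k$. So the last factor in (27) equals $\sum_{j\le3}c_jS^jF$, with each $c_j$ in this class.

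Where $m\ge\delta t\rho$, both $\bar Y$ and $\bar Z$ are bounded. By (25), $\sigma|u(Y)|\lesssim m+t\,(u_-(Y)+u_-(Z))$. Hence
$$|w\bar Z|\lesssim\frac{\rho s\sigma|u(Y)|}{m^2}\lesssim1+\frac{u_-(Y)+u_-(Z)}\rho.$$
Since $\rho\ge\tau$, powers of this quantity are absorbed by $E(Y)E(Z)$. Also $m\lesssim s\sigma$, so $s,\sigma\gtrsim\rho$ on the support. By (26), the integrand of (27) is therefore bounded by
$$C\sigma^{-1}\Phi(Y)^2\,1_{\{s,\sigma\ge\rho/C\}}. \tag{28}$$
Now (19) and (21) give $|I|\lesssim\rho^{-3}t^{-1}\rho^{-1/2}$. ∎

**Proof of Theorem 1.** It remains to bound $G_3*F$ and $\varepsilon^2\Phi^2E$ in (23). Both vanish outside $\mathcal C$.

If $\rho\le\tau$ or $t\le256$, Lemma 6 bounds both by $C\varepsilon^2\tau^{-1}\Phi E$. In that region this is $O(\varepsilon^2\Theta_3)$, after enlarging $D$.

Otherwise $\Phi^2\lesssim r^{-4}+t^{-1}u^{-4}$, and Proposition 7 applies. If $\rho=r$, every term of (24) is $O(r^{-4})$. If $\rho=u$, every term is bounded by a constant times the bracket in (6). ∎

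## 6. Proof of Theorem 2

Choose $C_0$ so large that all the Gaussian error terms above are $O(t^{-5})$ in the region of the theorem, even with $\rho/2$ in place of $\rho$.

To prove (9), insert (12) and (13) in $G_2*_xf_0$ for $|y|\le\rho/2$. Replacing $x-y$ by $x$ in the leading term gives (9), with error $O(\tau r^{-4})=o(r^{-3})$. The range $|y|>\rho/2$ and the term $R_2f_0$ contribute $O(e^{-\rho/C})$.

For $u\ge t^{6/7}$, (8) follows from (6), since the wake term is then $O(r^{-4})$. So it suffices to consider a sequence of points in the region along which $t\to\infty$, $u\le t^{6/7}$ and $\omega$ converges. We denote the limit by $\omega$ as well. Along the sequence, $\rho=u$, $u/t\to0$ and $u/\tau\to\infty$.

Let $I_\alpha$ be the integral $I$ for $H=H_\alpha$ and $F=\Gamma(g,g)$. By (23) and (24), we must show that
$$t\,u^{7/2}\sum_{|\alpha|=3}I_\alpha\to\Lambda(\omega)e(\omega). \tag{29}$$

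**Step 1: the scaling limit of the source.** Put $b(\theta)=(\mathbf m,e(\theta))e(\theta)$, and define $f_\infty$ by
$$\hat f_\infty(s,\xi)=\phi(\sqrt s\,\xi)+e^{-A_1s|\xi|^2}\sum_\pm e^{\mp is|\xi|}\,b(\pm\xi/|\xi|).$$
By (F2) and Plancherel's theorem in the finite-dimensional space $\ker L$, we have $P_0Uf_0-f_\infty=O(s^{-5/4})$ in $L^2_x\mathcal V$. By (23), Lemmas 5 and 6, and the decomposition of $P_1U$, the functions $g-Uf_0$ and $P_1Uf_0$ are $O(s^{-1/2}\Phi+e^{-\eta(s+|y|)})$. Hence, by (19),
$$\|F(s)-\Gamma(f_\infty,f_\infty)(s)\|_{L^1_x\mathcal V}=O(s^{-2}).$$

For $k\in\mathbb R^3$ it follows that
$$s^{3/2}\int e^{-ik\cdot y/s}F(s,y)\,dy=\frac{s^{3/2}}{(2\pi)^3}\int\Gamma\big(\hat f_\infty(\xi+k/s),\hat f_\infty(-\xi)\big)d\xi+o(1).$$
Substitute $\xi=\xi'/\sqrt s$, and note that $s(|\xi+k/s|-|\xi|)\to k\cdot\xi'/|\xi'|$. The terms whose phases do not cancel tend to zero by the Riemann–Lebesgue lemma. By dominated convergence, the limit is $\Gamma_0+\int_{S^2}e^{-ik\cdot\theta}\Gamma_1(\theta)\,d\theta$, where
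$$\Gamma_0=\int\Gamma(\phi(\xi),\phi(\xi))\frac{d\xi}{(2\pi)^3},\qquad\Gamma_1(\theta)=\frac{\Gamma(b(\theta),b(\theta))}{2\pi(8\pi A_1)^{3/2}}.$$

The measures $s^{9/2}F(s,sy)\,dy$ have bounded mass and are supported in a fixed ball. By the Stone–Weierstrass theorem, they converge against every continuous function.

Consequently $F_u(Y)=u^{9/2}F(uY)$ converges, against continuous compactly supported functions $\psi$ on $\{s>0\}$, to the $\mathcal V$-valued measure $\mu$ given by
$$\int\psi\,d\mu=\int_0^\infty s^{-3/2}\Big[\psi(s,0)\Gamma_0+\int_{S^2}\psi(s,s\theta)\Gamma_1(\theta)\,d\theta\Big]ds.$$
This measure satisfies $S\mu=-\frac92\mu$.

For $j\le3$ we have $|S^jF_u(Y)|\lesssim u^{9/2}\Phi(uY)^2$. This majorant has $y$-integral $O(s^{-3/2})$, so $S^jF_u\to S^j\mu$ in the same sense.

Let $\ell(Y)=s-\omega\cdot y$. The majorant is radial in $y$ and tends to zero locally uniformly away from $\{y=0\}\cup\{|y|=s\}$. Its weak limits are therefore dominated by a scalar measure of the same form as $\mu$. In particular, they give no mass to the hyperplane $\{\ell=1\}$.

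The image of $\mu$ under $\ell$ is $\mu_1p^{-3/2}dp$ on $p>0$, where
$$\mu_1=\Gamma_0+\int_{S^2}\sqrt{1-\omega\cdot\theta}\;\Gamma_1(\theta)\,d\theta.$$

**Step 2: passing to the limit.** Multiply (27) by $tu^{7/2}$ and replace $Y$ by $uY$. By (28), the region $s\ge A$ in the new variables contributes
$$O\big(A^{-1/2}+(u/t)^{1/2}\log(t/u)\big).$$
So we may take the limit on compact subsets of $\{s>0\}$ and then let $A\to\infty$.

On such sets, within the support of the cutoff, we have with all derivatives
$$\frac m{tu}\to\ell,\qquad\bar Y\to0,\qquad\bar Z\to\frac{(1,-\omega)}\ell.$$
By (26), $t\,\Omega^JH^\sharp_\alpha(X-uY)$ is bounded. Thus only the principal term survives.

For $Z=X-uY$ we have $(\sigma-|z|)/u\to1-\ell(Y)$. Use (12) where $\ell<1$, and $|H_\alpha|\lesssim\Theta_0$ where $\ell>1$. This gives
$$tH^\sharp_\alpha(X-uY)\to\frac{a_\alpha}{4\pi}1_{\{\ell<1\}},$$
locally uniformly off $\{\ell=1\}$. By Step 1, no mass concentrates on this hyperplane.

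For any smooth function $\psi(\ell)$, the homogeneity of $\mu$ gives
$$(S+4)\big(\ell^{-1}\psi\mu\big)=\ell^{3/2}\big(\ell^{-3/2}\psi\big)'\mu.$$
Apply this three times, starting from $\psi=\bar\varphi(\ell/\delta)$. We obtain
$$tu^{7/2}I_\alpha\to\frac{(1,-\omega)^\alpha a_\alpha\mu_1}{4\pi}\int_0^1\big(p^{-3/2}\bar\varphi(p/\delta)\big)'''dp=\frac{15}{16\pi}(1,-\omega)^\alpha a_\alpha\mu_1.$$

For real $\psi\in\ker L$ and small $\lambda$, the density $M\exp(\lambda\psi/\sqrt M)$ is annihilated by the collision operator. Expanding to second order gives the standard identity
$$\Gamma(\psi,\psi)=-\tfrac12L(\psi^2/\sqrt M).$$
So the operator in (14) sends $\Gamma(\psi,\psi)$ to $q_\omega(\psi)e(\omega)$. Summing over $\alpha$ and comparing with (7) proves (29), and hence (8).

**Step 3: the wake does not vanish.** Let $\mathbf m=m_0e_0$. Then $\mathbf j=0$ and $(\mathbf m,e(\theta))=0$, so
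$$\Lambda(\omega)=\frac{15}{16\pi}(8\pi A_0)^{-3/2}m_0^2\,q_\omega(e_0).$$
By rotational symmetry, $q_\omega(e_0)$ is independent of $\omega$. Take $\omega=(1,0,0)$.

Let $\mathsf E$ denote expectation under $M\,dv/\int M\,dv$. Put $w=v_0-\mathsf Ev_0$, $\kappa_j=\mathsf Ew^j$ and $\Sigma=v_1^2/v_0$. Integration by parts in $v_1$ gives $\mathsf E[\Sigma(\psi-\psi')]=\mathsf E\psi$ for polynomials $\psi(w)$. Thus
$$\mathsf E\Sigma=1,\qquad\mathsf E[\Sigma w]=1,\qquad\mathsf E[\Sigma w^2]=\kappa_2+2.$$
It follows that $P_0(\Sigma\sqrt M)=(1+w/\kappa_2)\sqrt M$, and that $e_0$ is proportional to $(w-1)\sqrt M$.

The odd function $P_1(\tilde v_1e_p)$ does not contribute to $q_\omega(e_0)$. Therefore $q_\omega(e_0)$ is a positive multiple of
$$\mathsf E\big[(\Sigma-1-w/\kappa_2)(w-1)^2\big]=2-\kappa_3/\kappa_2.$$

We have $\int e^{-bv_0}dv=4\pi K_2(b)/b$, where $K_j$ is the modified Bessel function. Let $k=K_1/K_2$. By the Bessel recurrences, minus the logarithmic derivative of this integral is $k+3/b$, and $k'=k^2+3k/b-1$. At $b=1$ this gives $\kappa_2=3-k'$ and $\kappa_3=6+k''$, so
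$$\kappa_3-2\kappa_2=2k^3+11k^2+10k-5.$$
The values $K_1(1)=0.6019\ldots$ and $K_2(1)=1.6248\ldots$ [AS, Chapter 9] give $k>0.37$. Hence $\kappa_3-2\kappa_2>0.3$, and $q_\omega(e_0)<0$. ∎

**Remark.** For the classical energy $|v|^2/2$ one has $\kappa_2=3/2$ and $\kappa_3=3$, so the corresponding coefficient vanishes. For a monatomic gas, the $u^{-7/2}$ wake of a pure entropy perturbation is thus a relativistic effect.
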